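\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{On a non-singular compensation of the QCD vacuum energy\\
by homogeneous gluon fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous gluon condensate can cancel the negative topological QCD
contribution to the vacuum energy, but the non-Abelian solutions used for
this purpose blow up after a hadronic time. We prove that this is an
artefact of the one-component ansatz. For $SU(3)$ in a Friedmann Universe
we find solutions with a complex amplitude and a conserved charge. Whenever
the charge is non-zero, the field strength stays bounded for all future
times, the energy-momentum tensor tends to the compensating $\Lambda$-term,
and the excess energy dilutes as dust, with explicit error bounds. We then
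remove the ansatz. For every $SU(N)$, with all homogeneous components and
the full anisotropic back-reaction included, almost every initial state
above the chromoelectric minimum evolves without future singularities to
the same $\Lambda$-term. The results cover the one-loop Lagrangian and,
near the minimum, any analytic $L(F^2)$ with a non-degenerate
chromoelectric minimum. The value of the $\Lambda$-term still has to be
tuned.
\end{abstract}

\maketitle

\section{Introduction}

The observed acceleration of the Universe \cite{SN} is well described by a
vacuum energy density $\Lambda_{\rm cosm}\simeq 3\times10^{-35}\,{\rm MeV}^4$.
Each known condensate of particle physics contributes far more than this
\cite{Weinberg}. The quark-gluon condensate is especially troublesome, since
it forms at low energies, where new physics is of little help. Its
contribution is \cite{SVZ,PBV}
\begin{equation}
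\Lambda_{\rm inst}\simeq-(5\pm1)\times10^{9}\ {\rm MeV}^4 .
\label{top}
\end{equation}

Pasechnik, Beylin and Vereshkov \cite{PBV} proposed to cancel (\ref{top})
with a homogeneous gluon field governed by the one-loop effective Lagrangian
\cite{Savvidy}. Using the ansatz $A_i^a=\delta_i^aA(t)$, they found a
particular solution with constant positive energy density. Its potential and
field strength have poles separated by times of order
$\Lambda_{\rm QCD}^{-1}$. These were interpreted as finite-time instantons,
to be regularised in a complete quantum theory.

Later work extended the solution to Lagrangians beyond one loop
\cite{PPT,Mirror}. It also presented the solution as an attractor within the
same ansatz, on the basis of numerical integration and expansions near the
minimum \cite{Review,Mirror}. The poles persist in these studies and have
been interpreted as ``chronons'' forming a time crystal
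\cite{Mirror,Crystal,Strong}. Relaxation takes a Hubble time, so this picture
requires the field equations to be continued through an enormous number of
singularities.

In this paper we show that no continuation is needed. Without changing the
Lagrangian, we prove that every solution above the minimum which does not
blow up relaxes to the compensating state (Sec.~\ref{sec:eqs}). We then give
an $SU(3)$ family in which the singular solutions can be identified exactly
and all others have bounded fields (Sec.~\ref{sec:su3}). Our most general
result is that blow-up has measure zero among all homogeneous $SU(N)$ fields
above the minimum (Sec.~\ref{sec:gen}). Finally, we show that the singular
solutions suffer from a gradient instability, and construct regular ones
that are free of it at late times (Sec.~\ref{sec:waves}).

\section{Relaxation of the homogeneous Yang-Mills fields}
\label{sec:eqs}

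Effective Lagrangians depending on the single invariant
$X=-\frac12F^a_{\mu\nu}F_a^{\mu\nu}=E^2-B^2$ go back to
Refs.~\cite{Savvidy,Pagels}. They have also been used in cosmological models
that treat an electric condensate as an isotropic fluid \cite{Zhang}. Here we
keep the full non-Abelian equations and do not average the stress tensor.

The coupling is absorbed in the potential. For $X>0$ the Lagrangian of
Ref.~\cite{PBV} is
\begin{equation}
L=\frac{11}{64\pi^2}\,X\Bigl(\ln\frac{X}{X_*}-1\Bigr),\qquad
X_*=\frac{(\xi\Lambda_{\rm QCD})^4}{2e},
\label{oneloop}
\end{equation}
where $\xi$ is a normalisation constant. We use only the following
properties:
\begin{equation}
L\ \text{is analytic and}\ L''>0\ \text{for}\ X\ge X_*>0,\qquad L'(X_*)=0 .
\label{hyp}
\end{equation}
Define
\begin{equation}
\Lambda_{\rm YM}=-L(X_*),\qquad u=2L'(X),\qquad \ell=L(X)-L(X_*).
\end{equation}
Let $\bar\Lambda=\Lambda_{\rm inst}+\Lambda_{\rm cosm}$ be the vacuum energy
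density from other sources. The compensation condition of Ref.~\cite{PBV} is
$\Lambda_{\rm YM}+\Lambda_{\rm inst}=0$. We need only
$\Lambda\equiv\bar\Lambda+\Lambda_{\rm YM}\ge0$, and we put
$H_\Lambda=\sqrt{\varkappa\Lambda/3}$ with $\varkappa=8\pi G$.

Take the general Bianchi I metric, not necessarily diagonal,
\begin{equation}
ds^2=dt^2-h_{ij}(t)dx^idx^j,\qquad a^6=\det h,\qquad
\tfrac12h^{-1}\dot h=H+\sigma,\qquad \tr\sigma=0 .
\end{equation}
Ordinary matter consists of comoving dust and radiation, with density
$\varepsilon=\varepsilon_d/a^3+\varepsilon_r/a^4$ and pressure
$p=\varepsilon_r/(3a^4)$, where $\varepsilon_d,\varepsilon_r\ge0$ are fixed
constants. The gauge field has $A_0=0$. Its components $A_i(t)$ are arbitrary
traceless Hermitian $N\times N$ matrices, with norm $|Y|^2=2\,\tr Y^2$. The
Yang-Mills equations and the Gauss law are
\begin{equation}
\Pi^i=a^3u\,h^{ij}\dot A_j,\qquad
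\dot\Pi^i=-a^3u\,h^{ij}h^{kl}[A_k,[A_l,A_j]],\qquad
{\cal G}\equiv i[A_j,\Pi^j]=0 .
\label{YM}
\end{equation}

The momentum density is proportional to
$\tr(\Pi^j[A_i,A_j])=\tr(A_i[A_j,\Pi^j])$ and therefore vanishes. In an
orthonormal frame the other components of the gluon energy-momentum tensor
are
\begin{equation}
T_{00}=\Lambda_{\rm YM}+\rho,\qquad
T_{ij}=(-\Lambda_{\rm YM}+uB^2+\ell)\,\delta_{ij}-u\,\Theta_{ij},
\label{T}
\end{equation}
where $\rho=uE^2-\ell$ is the excess energy density and
$\Theta_{ij}=E_i^aE_j^a+B_i^aB_j^a$ is positive semi-definite. The Einstein
equations and energy conservation read
\begin{align}
3H^2&=\tfrac12\tr\sigma^2+\varkappa(\Lambda+\varepsilon+\rho),\label{F}\\
\dot H&=-\tfrac12\tr\sigma^2-\tfrac{\varkappa}{2}(\varepsilon+p)
-\tfrac{\varkappa}{3}u(E^2+B^2),\label{R}\\
\dot\sigma&=-3H\sigma-\varkappa u\bigl(\Theta-\tfrac13\tr\Theta\bigr),
\label{shear}\\
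\dot\rho&=-u\,\tr[(2H-\sigma)\Theta].\label{cons}
\end{align}

Any field with $X\equiv X_*$ solves (\ref{YM}), because then $u=0$. The
solution of Ref.~\cite{PBV} is of this degenerate kind. We study the
non-degenerate initial value problem with $X>X_*$ and $H>0$ at $t=0$, and
mark initial values by a subscript $0$. At fixed $B^2$, the quantity
$u|E|=u(X)\sqrt{X+B^2}$ has a positive derivative with respect to $X$ and
runs from $0$ to $\infty$. Hence the region $X>X_*$ is mapped one-to-one onto
$\Pi\ne0$, and there the equations form an analytic dynamical system.

Convexity of $L$ gives $0<\ell\le\frac u2(X-X_*)$. Therefore
\begin{equation}
u|E|\sqrt{X_*+B^2}\ \le\ \frac u2\,(E^2+B^2+X_*)\ \le\ \rho\ \le\ uE^2 .
\label{key}
\end{equation}
In particular $\ell\le\rho$ and $uX_*\le\rho$. The eigenvalues of
$T_{ij}+\Lambda_{\rm YM}\delta_{ij}$ lie between $\ell-uE^2=-\rho$ and
$uB^2+\ell\le\rho$. Thus $\rho$ bounds the whole deviation of $T_{\mu\nu}$
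from a $\Lambda$-term.

By (\ref{F}), $H$ stays positive and the eigenvalues of the traceless matrix
$\sigma$ lie in $[-2H,2H]$. Equations (\ref{cons}) and (\ref{key}) then give
\begin{equation}
-8H\rho\le\dot\rho\le0 .
\label{rhodot}
\end{equation}
So $X$ remains in the compact interval where $\ell(X)\le\rho_0$. Let
$\lambda>0$ be the minimum of $L''$ on this interval. From
$u\ge2\lambda(X-X_*)$ we obtain
\begin{equation}
X-X_*\le\frac{\rho}{2\lambda X_*},\qquad
\ell\le\frac{\rho^2}{4\lambda X_*^2}.
\label{ell}
\end{equation}
It also follows that if (\ref{hyp}) holds only on an interval $[X_*,X_1]$,
all our results remain valid for data in that interval with
$\rho_0<\ell(X_1)$. This covers every analytic Lagrangian with a
non-degenerate chromoelectric minimum.

We now argue as in Wald's no-hair theorem \cite{Wald}. By (\ref{key}),
$\rho\le u(E^2+B^2)\le2\rho$, so (\ref{F}) and (\ref{R}) imply
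$-3H^2\le\dot H\le-(H^2-H_\Lambda^2)$. Integration gives
\begin{equation}
\frac{H_0}{1+3H_0t}\le H\le H_0,\qquad
H^2-H_\Lambda^2\le(H_0^2-H_\Lambda^2)\frac{a_0^2}{a^2}.
\label{H}
\end{equation}

Suppose that a solution ends at a finite time $t_*$. Until then $H$ and
$\sigma$ are bounded, $h$ stays in a compact set of positive matrices, and
$\rho\ge\rho_0e^{-8H_0t_*}$. If $A$ were bounded along a sequence of times
tending to $t_*$, then by (\ref{key}) $\Pi$ would be bounded and bounded away
from zero along that sequence. The solution would return to a compact part of
phase space and could be continued. We have thus shown the following.

\medskip\noindent
{\bf (A)} {\it Either $|A|\to\infty$ at a finite time, or the solution exists
for all $t\ge0$. In the second case $a\to\infty$ and, in an orthonormal
frame,
\begin{equation}
T_\mu^\nu=\Lambda_{\rm YM}\delta_\mu^\nu+O(a^{-2}),\qquad
X-X_*,\ \ \tr\sigma^2,\ \ H^2-H_\Lambda^2=O(a^{-2}).
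\label{limit}
\end{equation}}

It remains to decide which alternative occurs.

\section{Role of the complex amplitude in $SU(3)$}
\label{sec:su3}

In their study of classical non-linear plane waves in Minkowski space,
Tsapalis {\it et al.} \cite{Tsapalis} solved the $SU(3)$ Gauss law by aligning
the three pairs of roots with the three spatial axes. We use this arrangement
with equal complex amplitudes. In terms of the matrix units $e_{jk}$,
\begin{equation}
A_1=w\,e_{23}+\bar w\,e_{32},\qquad
A_2=w\,e_{31}+\bar w\,e_{13},\qquad
A_3=w\,e_{12}+\bar w\,e_{21}.
\label{ansatz}
\end{equation}
Matrix multiplication gives the following relations and their cyclic
permutations:
\begin{gather}
[A_1,A_2]=w^2e_{21}-\bar w^2e_{12},\qquad
[A_1,\dot A_1]=(w\dot{\bar w}-\bar w\dot w)(e_{22}-e_{33}),\nonumber\\
[A_2,[A_2,A_1]]=[A_3,[A_3,A_1]]=|w|^2A_1 .
\end{gather}
For $h_{ij}=a^2\delta_{ij}$ the three terms of the Gauss law cancel. The three
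electric components are orthogonal in colour space and have equal norms, and
the same is true of the magnetic ones. Hence $\Theta_{ij}\propto\delta_{ij}$
at every instant, and the Friedmann metric is exactly consistent with
(\ref{shear}). The field equations reduce to
\begin{equation}
\frac{d}{dt}(au\dot w)+\frac{2u}{a}|w|^2w=0,\qquad
E^2=\frac{12|\dot w|^2}{a^2},\qquad B^2=\frac{12|w|^4}{a^4}.
\label{w}
\end{equation}
For real $w$, and with $3$ in place of $12$, these are the equations of
Ref.~\cite{PBV}. The additional phase lets the amplitude go around the poles.

Introduce
\begin{equation}
\mu=(X_*/12)^{1/4},\qquad m=\sqrt2\,\mu,\qquad |w|/a=\mu e^{\chi}.
\end{equation}
For the Lagrangian (\ref{oneloop}), compensation of (\ref{top}) gives
$m\simeq0.56$ GeV. The simplest regular solution is
\begin{equation}
w(t)=\mu\,a(t)\exp\Bigl(i\int^t\!\sqrt{m^2-H^2}\,dt'\Bigr),\qquad
3H^2=\varkappa(\Lambda+\varepsilon),
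\label{exact}
\end{equation}
valid for $H<m$. It has $E^2=2X_*$ and $B^2=X_*$, so that
$T_\mu^\nu=\Lambda_{\rm YM}\delta_\mu^\nu$ exactly. It produces the same
space-time as the finite-time instantons, with constant field magnitudes.

Consider now the general solution with $X>X_*$. Define real quantities $Z$,
$n$ and $M$ by
\begin{equation}
Z+in=12\,au\,\bar w\dot w,\qquad M=a^3\rho .
\end{equation}
Equations (\ref{w}) and (\ref{cons}) give
\begin{equation}
\dot n=0,\qquad \dot Z=a^3u(E^2-2B^2),\qquad \dot M=H\dot Z-3Ha^3\ell .
\label{virial}
\end{equation}
The conserved charge $n$ acts as an angular momentum in the $w$ plane, as it
does for a rotating complex scalar \cite{Spin}.

Let $n\ne0$, so that $w$ never vanishes. The lower bound on $\rho$ in
(\ref{key}) becomes
\begin{equation}
M\ \ge\ M^{(0)}\equiv m\sqrt{(Z^2+n^2)\cosh2\chi}\,.
\label{barrier}
\end{equation}
Since $M\le a^3\rho_0$, this bounds $\chi$ on every finite time interval. By
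(A), the solution exists for all $t\ge0$.

To obtain bounds uniform in time, assume $H_0<m$ and put $K=M-HZ$. From
(\ref{barrier}) we have $|Z|\le M/m$, and hence
\begin{equation}
\Bigl(1-\frac Hm\Bigr)M\le K\le\Bigl(1+\frac Hm\Bigr)M,\qquad
|Z|\le\frac{K}{m-H}.
\label{KM}
\end{equation}
By (\ref{virial}), $\dot K=-\dot HZ-3Ha^3\ell$. Since $\dot H<0$,
\begin{equation}
\frac{\dot H}{m-H}-\frac{3mH}{m-H}\,\frac{\ell}{\rho}
\ \le\ \frac{\dot K}{K}\ \le\ \frac{-\dot H}{m-H}.
\label{Kdot}
\end{equation}
The right inequality says that $K/(m-H)$ does not increase. With
$\eta=H_0/m$, Eq.~(\ref{KM}) then gives $M\le M_0(1+\eta)/(1-\eta)$. It
follows that
\begin{equation}
3\int_0^\infty H\rho\,dt=3\int_{a_0}^\infty\frac{M\,da}{a^4}
\le\frac{1+\eta}{1-\eta}\,\rho_0 .
\end{equation}
Using this and (\ref{ell}), we integrate the left inequality in (\ref{Kdot}):
\begin{equation}
\frac{K}{K_0}\ge(1-\eta)
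\exp\Bigl(-\frac{\gamma\rho_0}{4\lambda X_*^2}\Bigr),\qquad
\gamma\equiv\frac{1+\eta}{(1-\eta)^2}.
\end{equation}
By (\ref{KM}), this is also a lower bound on $M$.

If instead $n=0$, a constant phase rotation makes $w$ real with $\dot w>0$.
The derivative cannot vanish, because $X>0$. The variable $\phi=w/a$ satisfies
$m|\phi|\le\sqrt{\mu^4+\phi^4}$, so
\begin{equation}
\dot\phi\ge\sqrt{\mu^4+\phi^4}-H_0|\phi|\ge(1-\eta)\sqrt{\mu^4+\phi^4}.
\end{equation}
Thus $\phi$ reaches infinity in a finite time. The same argument, with
$\mu^4=X_*/3$, applies to the ansatz of Ref.~\cite{PBV}. We can now collect
the properties of the family.

\medskip\noindent
{\bf (B)} {\it A Friedmann solution of the form (\ref{ansatz}) with $X_0>X_*$
and $0<H_0<m$ has a future singularity if and only if $n=0$. For $n\ne0$ it
has the following properties for all $t\ge0$.
\begin{itemize}
\item Bounded fields: $\cosh2\chi\le\gamma^2M_0^2/(mn)^2$. Hence
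$B^2=X_*e^{4\chi}$ and $E^2=X+B^2$ are bounded uniformly in time.
\item Compensation:
$T_\mu^\nu=\Lambda_{\rm YM}\delta_\mu^\nu+O(a^{-3})$.
\item Dust-like excess energy:
\begin{equation}
\frac1\gamma\exp\Bigl(-\frac{\gamma\rho_0}{4\lambda X_*^2}\Bigr)
\le\frac{a^3\rho}{a_0^3\rho_0}\le\gamma .
\label{dust}
\end{equation}
\end{itemize}}

No averaging over oscillations enters (\ref{dust}). At the QCD epoch
$\eta\lesssim10^{-18}$. For the Lagrangian (\ref{oneloop}) with
$\rho_0\ll\Lambda_{\rm YM}$ one has $\lambda X_*^2\simeq\Lambda_{\rm YM}$.
Then $a^3\rho$ is constant up to relative corrections of order $\eta$ and
$\rho_0/\Lambda_{\rm YM}$. A similar splitting into a $\Lambda$-term and dust
is known for purely kinetic scalar fields \cite{Scherrer} and for an
oscillating vacuum variable \cite{KV}.

\section{Cosmological evolution of generic fields}
\label{sec:gen}

The charge $n$ exists only within the ansatz (\ref{ansatz}). We now return to
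arbitrary $h_{ij}$ and $A_i$, for any $N\ge2$, and show that regularity does
not depend on such a charge. The method is to show that the flux of
phase-space volume towards the singularity vanishes. This idea is known from
the study of measure-preserving flows and of collisions in celestial mechanics
\cite{Flux}. Here it has to be combined with the Gauss law and with the flat
directions of the Yang-Mills potential.

Put $d=N^2-1$. Using Euclidean norms for the triples $A$ and $\Pi$, define
\begin{equation}
V(A)=\sum_{j<k}\bigl|\,i[A_j,A_k]\,\bigr|^2,\qquad
\Gamma(A)=\Bigl[\det\sum_j({\rm ad}\,A_j)^2\Bigr]^{1/2}.
\end{equation}
These functions are homogeneous of degrees $4$ and $d$. The polynomial
$\Gamma^2$ vanishes exactly when some non-zero generator commutes with all
$A_j$. This does not happen if $A_1$ is diagonal with distinct eigenvalues and
$A_2$ has no zero entries. Hence $\Gamma>0$ for almost all $A$.

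Where $\Gamma>0$, the linear map $\Pi\mapsto{\cal G}$ is onto, with Jacobian
$\Gamma$ and a kernel of dimension $2d$. The initial data with $\Gamma>0$
therefore form a manifold ${\cal C}$. Its coordinates are $h$, $\sigma$, $A$
and a non-zero vector $\Pi$ in this kernel, while $H>0$ is fixed by (\ref{F}).
``Almost every'' refers to Lebesgue measure in these coordinates.

The equations of Sec.~\ref{sec:eqs} are generated by the Hamiltonian
\begin{equation}
{\cal H}=a^3\Bigl[\Lambda+\varepsilon+\rho
+\frac1\varkappa\Bigl(\frac12\tr\sigma^2-3H^2\Bigr)\Bigr],
\end{equation}
subject to ${\cal H}=0$ and ${\cal G}=0$. The flow conserves ${\cal H}$,
${\cal G}$ and the Liouville measure. It therefore conserves the Liouville
measure multiplied by $\delta({\cal H})\delta({\cal G})$, which on ${\cal C}$
equals
\begin{equation}
d\nu=\frac{c(h)}{H\,\Gamma(A)}\;dh\,d\sigma\,d^{3d}A\,d^{2d}\Pi
\label{nu}
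\end{equation}
with a positive continuous function $c$.

We first check that the weight $1/\Gamma$ is locally integrable. Fix $A^\circ$
with $\Gamma(A^\circ)>0$. Let ${\cal N}$ be the $2d$-dimensional linear space
orthogonal to the colour orbit of $A^\circ$ at that point. Every colour orbit
meets ${\cal N}$, namely at a point where its scalar product with $A^\circ$ is
maximal. So the map $(g,A)\mapsto gAg^{-1}$ takes
$SU(N)\times\{A\in{\cal N}:|A|\le2\}$ onto the ball $|A|\le2$.

Up to a rotation, the differential of this map is $(Y,A')\mapsto i[Y,A]+A'$.
The $Y$ directions span a $d$-volume $\Gamma(A)$, and the $A'$ directions are
mapped isometrically. The Jacobian is therefore at most $\Gamma(A)$ in
modulus. Since $\Gamma$ is colour invariant, a change of variables gives
\begin{equation}
\int_{|A|\le2}\frac{d^{3d}A}{\Gamma(A)}\le
{\rm vol}\,SU(N)\cdot{\rm vol}\{A\in{\cal N}:|A|\le2\}<\infty .
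\label{slice}
\end{equation}

Now fix a compact set of initial data in ${\cal C}$ and a time $T$. Let
${\cal S}$ be the subset of data whose solutions end at a time $t_*\le T$. It
is closed, since existence beyond a given time is an open condition. Below,
$C$ denotes constants depending only on the compact set and on $T$.

By (\ref{F}) and (\ref{H}), along all these solutions $(h,\sigma)$ stays in a
fixed compact set and $H\ge1/C$. Moreover $X$ is bounded and $B^2$ is
comparable to $V$. The relation $E^2=X+B^2$ and Eq.~(\ref{key}) give
\begin{equation}
|\dot A|\le C\sqrt{1+V},\qquad |\Pi|\le\frac{C}{\sqrt{1+V}} .
\label{bounds}
\end{equation}
Let $\Omega\subset{\cal C}$ be the region defined by these restrictions on
$h$, $\sigma$, $H$ and $\Pi$. Along each solution $\Gamma^2$ is analytic in
time and initially non-zero. The solution thus lies in $\Omega$ except at
isolated instants.

For large $R$ define
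\begin{equation}
f_R(A)=\begin{cases}
\sqrt{1+V}/R, & R\le|A|\le2R\ \text{ and }\ V\ge R^2,\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
By (A), a solution starting in ${\cal S}$ has $|A|\to\infty$. It crosses the
shell $R\le|A|\le2R$ during a time interval $I_R$. Both ends of $I_R$ tend to
$t_*$ as $R\to\infty$, so its length $|I_R|$ tends to zero. From
(\ref{bounds}),
\begin{equation}
1\le\frac1R\int_{I_R}|\dot A|\,dt
\le C\int_0^{t_*}f_R\,dt+C\,\frac{\sqrt{1+R^2}}{R}\,|I_R| .
\end{equation}
Hence $\liminf_{R\to\infty}\int_0^{t_*}f_R\,dt\ge1/C$ on ${\cal S}$. We
integrate over ${\cal S}$ and apply Fatou's lemma, Fubini's theorem and the
invariance of $\nu$. The result is
\begin{equation}
\nu({\cal S})\le CT\,\liminf_{R\to\infty}\int_\Omega f_R\,d\nu .
\label{fatou}
\end{equation}

By (\ref{bounds}), the integral over $\Pi$ contributes at most $C(1+V)^{-d}$.
After the rescaling $A\to RA$ we find
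\begin{equation}
\int_\Omega f_R\,d\nu
\le\frac CR\int\limits_{|A|\le2R,\ V\ge R^2}\!\!
V^{\frac12-d}\,\frac{d^{3d}A}{\Gamma}
=C\!\!\int\limits_{|A|\le2,\ R^2V\ge1}\!\!
(R^2V)^{\frac12-d}\,\frac{d^{3d}A}{\Gamma}.
\end{equation}
The last integrand is at most $1/\Gamma$ and tends to zero almost everywhere
as $R\to\infty$. By (\ref{slice}) and dominated convergence, the integral
tends to zero. Thus $\nu({\cal S})=0$. Countably many compact sets and times
$T$ exhaust all singular data. Together with (A), this proves our main result.

\medskip\noindent
{\bf (C)} {\it Let $L$ satisfy (\ref{hyp}), and let $N\ge2$ and $\Lambda\ge0$.
For almost every homogeneous $SU(N)$ initial state in a Bianchi I Universe
with $X>X_*$ and $H>0$, the coupled Einstein and Yang-Mills equations have a
smooth solution for all $t\ge0$. This solution obeys (\ref{limit}). In
particular, the gluon energy-momentum tensor tends to
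$\Lambda_{\rm YM}\delta_\mu^\nu$.}
\medskip

Neither the initial energy nor the initial anisotropy has to be small. Note
also that, for $h_{ij}\propto\delta_{ij}$, any data with $\dot A$ proportional
to $A$ satisfy the Gauss law. The one-component data of Ref.~\cite{PBV} are
therefore limits of points of ${\cal C}$. An arbitrarily small change of these
data suffices to remove all future poles.

\section{Propagation of short waves}
\label{sec:waves}

Regular and singular solutions also differ in their response to short waves.
We find the characteristics as in non-linear electrodynamics \cite{Boillat}.
For a perturbation with polarisation $\alpha^a_\nu$ and wave vector
$k=(\omega,{\bf k})$, put $v^{a\nu}=k_\mu F^{a\mu\nu}$. The principal part of
the linearised Yang-Mills equation is
\begin{equation}
u\,(k^2\alpha^{a\nu}-k^\nu\,k\cdot\alpha^a)
-4L''\,v^{a\nu}\,(v^b\cdot\alpha^b)=0 .
\end{equation}
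Modes with $v^b\cdot\alpha^b=0$ are light-like or pure gauge. For the
remaining mode, contraction with $v^a_\nu$ gives $uk^2=4L''\,v^a\cdot v^a$.
On the backgrounds of Sec.~\ref{sec:su3} and Ref.~\cite{PBV} one has
$v^a\cdot v^a=\frac13{\bf k}^2(E^2-2B^2)-\omega^2E^2$. Therefore
\begin{equation}
c_s^2\equiv\frac{\omega^2}{{\bf k}^2}
=\frac{u+\frac43L''(E^2-2B^2)}{u+4L''E^2}<1 .
\label{cs}
\end{equation}
Near a pole, $B\to\infty$ while $X$ stays bounded, so $c_s^2\to-1/3$. The
singular solutions thus lose hyperbolicity before they reach their first pole.

We now construct solutions with $c_s^2>0$. Assume $0<H_\Lambda<m$ and fix
$n\ne0$. As a function of $D=u|E|$, the density $\rho$ is the Legendre
transform of $\ell(E^2-B^2)$ with respect to $|E|$. It extends analytically
through $D=0$:
\begin{equation}
\rho=D\sqrt{X_*+B^2}+\frac{D^2}{8L_*''(X_*+B^2)}+O(D^3),\qquad
L_*''=L''(X_*).
\label{leg}
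\end{equation}
With $y=1/a$ and $M^{(0)}$ from (\ref{barrier}), this reads
\begin{equation}
M=M^{(0)}+y^3M^{(1)}+O(y^6),\qquad
M^{(1)}=\frac{(M^{(0)})^2}{8L_*''X_*^2(1+e^{4\chi})^2}.
\end{equation}
The variable $Z$ is canonically conjugate to $\ln|w|$. Hence
\begin{equation}
\dot\chi=\partial_ZM-H,\qquad \dot Z=-\partial_\chi M,\qquad \dot y=-Hy,
\label{red}
\end{equation}
where $3H^2=\varkappa[\Lambda+(\varepsilon_d+M)y^3+\varepsilon_ry^4]$.

This system is analytic near its fixed point $y=\chi=0$, $Z=Z_\infty$, where
$Z_\infty/\sqrt{Z_\infty^2+n^2}=H_\Lambda/m$. Denote the values of $M^{(0)}$
and $M^{(1)}$ there by
\begin{equation}
M_\infty=\frac{m|n|}{\sqrt{1-H_\Lambda^2/m^2}},\qquad
b=\frac{M_\infty^2}{32L_*''X_*^2}.
\end{equation}
At the fixed point $\partial_\chi^2M^{(0)}=2M_\infty$,
$\partial_Z^2M^{(0)}=(m^2-H_\Lambda^2)/M_\infty$, and the mixed derivative
vanishes. The eigenvalues of the linearisation are therefore
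$\pm i\sqrt{2(m^2-H_\Lambda^2)}$ and $-H_\Lambda$.

A smooth vector field has a smooth invariant manifold tangent to the stable
eigenspace at a fixed point \cite{GH}. Here it is a curve $\chi(y)$, $Z(y)$.
Its Taylor coefficients of orders $y$ and $y^2$ vanish, because the first two
equations of (\ref{red}) depend on $y$ only from order $y^3$. Writing
$\chi=\chi_3y^3+O(y^4)$ and $Z=Z_\infty+Z_3y^3+O(y^4)$, we obtain
\begin{align}
-3H_\Lambda\chi_3&=\frac{(m^2-H_\Lambda^2)Z_3+2H_\Lambda b}{M_\infty}
-\frac{\varkappa(\varepsilon_d+M_\infty)}{6H_\Lambda},\nonumber\\
-3H_\Lambda Z_3&=-2M_\infty\chi_3+4b .
\end{align}
Elimination of $\chi_3$ gives
\begin{equation}
H_\Lambda Z_3=
\frac{\frac13\varkappa M_\infty(\varepsilon_d+M_\infty)-16H_\Lambda^2b}
{2m^2+7H_\Lambda^2}
<\frac{\varkappa M_\infty(\varepsilon_d+M_\infty)}{6m^2}.
\label{Z3}
\end{equation}

Multiply the numerator and denominator of (\ref{cs}) by $u$. By (\ref{leg})
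and (\ref{virial}), the leading terms are $u^2\simeq8L_*''by^6$,
$uE^2\simeq M_\infty y^3$ and
$u(E^2-2B^2)=y^3\dot Z\simeq-3H_\Lambda Z_3y^6$. Thus
\begin{equation}
c_s^2=\frac{2b-H_\Lambda Z_3}{M_\infty}\,y^3+O(y^4).
\end{equation}
Comparison with (\ref{Z3}) gives the last result.

\medskip\noindent
{\bf (D)} {\it Let $0<H_\Lambda<m$, and let $n\ne0$ be such that
\begin{equation}
\frac{M_\infty}{\varepsilon_d+M_\infty}\ge
\frac{8\varkappa L_*''X_*^2}{3m^2}.
\label{cond}
\end{equation}
Then there is a regular compensating solution of charge $n$ with $0<c_s^2<1$
at all sufficiently late times.}
\medskip

For the Lagrangian (\ref{oneloop}), the right-hand side of (\ref{cond}) is
about $10^{-38}$. The excess energy therefore needs to make up only a minute
fraction of the pressureless matter. Statement (D) concerns special, nearly
circular orbits. On other orbits, a persistent radial oscillation can make
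(\ref{cs}) negative during part of each cycle.

\section{Conclusion}

The compensation mechanism of Ref.~\cite{PBV} does not require finite-time
instantons or their quantum regularisation. With the same Lagrangian, almost
every homogeneous field above the chromoelectric minimum is smooth for all
future times, and its energy-momentum tensor tends to the compensating
$\Lambda$-term. For colour $SU(3)$ this happens in an exactly Friedmann
Universe, with bounded field strength and a dust-like remainder. If that
remainder is not transferred to the plasma, it adds to the mean density of
dark matter and is constrained accordingly.

We have not removed the fine-tuning. The limiting vacuum energy
$\bar\Lambda+\Lambda_{\rm YM}$ is the same for all these solutions, so the
condition $\Lambda_{\rm YM}=-\Lambda_{\rm inst}$ cannot be traded for a choice
among them. An explanation of this condition through coexisting electric and
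magnetic vacua was proposed in Ref.~\cite{Mirror}. Our results are independent
of that proposal and do not treat the region $X<X_*$.

As in the earlier work, we have used an effective Lagrangian that depends on
$F^2$ alone and have neglected energy exchange with other matter. The attractor
property is proved within the class of homogeneous fields. Real characteristic
speeds are necessary for stability against inhomogeneous perturbations but are
not sufficient, and that stability problem remains open.

\end{document}
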